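# The Feynman integral near real path space: a sharp integrability theorem and the non-perturbative magnetic formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a dimension-free bound for Fresnel integrals of functions holomorphic in a tube. It implies that all bounded Gevrey functionals of order $s$ on Wiener space are Fresnel integrable if and only if $s<3/2$. It also implies that Feynman's integral is given by a countably additive complex measure on every complex neighbourhood $\{\sup|\operatorname{Im}\gamma|<\delta\}$ of real path space. We then construct the Feynman integral for non-constant magnetic fields, for all times and coupling constants, independently of the finite-dimensional approximation. Counterexamples show that some Gevrey regularity and some restriction on growth are necessary.

## 1. Introduction

Fix $t>0$ and $d\ge1$. We take $\hbar=1$; the general case follows by rescaling space. Let $\mathcal H$ be the Cameron–Martin space of paths $\gamma:[0,t]\to\mathbb R^d$ with $\gamma(0)=0$, and write
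$$|\gamma|^2=\langle\gamma,\gamma\rangle=\int_0^t|\dot\gamma|^2d\tau,\qquad \|\gamma\|=\sup_\tau|\gamma(\tau)|\le\sqrt t\,|\gamma|.$$
Inner products are extended bilinearly to complexifications. For a Euclidean space $E$ of dimension $n$, put
$$\int_E^o f=\lim_{\varepsilon\to0}\int_E f(x)\chi(\varepsilon x)\,dx,\qquad \Phi_E(F)=(2\pi i)^{-n/2}\int_E^o e^{i|x|^2/2}F(x)\,dx,$$
where the limit must be the same for all Schwartz functions $\chi$ with $\chi(0)=1$.

Following Elworthy and Truman [ET], we call $F:\mathcal H\to\mathbb C$ *Fresnel integrable* if $\Phi_{P_n\mathcal H}(F)$ has one and the same limit $\Phi(F)$ for all increasing sequences of finite-rank orthogonal projections $P_n\to I$ (strongly). Our positive results hold for non-monotone sequences as well.

### Previous results

The basic Fresnel integrable functions are Fourier transforms of measures multiplied by trace-class quadratic phases [AHM, ET]. Some other models are treated by rotating paths through $e^{i\pi/4}$ [Do, AM], which requires analytic continuation arbitrarily far from the real domain. Mazzucchi, Nicola and Trapasso [MNT] treat the Sjöstrand class in finite dimension and construct extensions along fixed coordinates. They note that, beyond Fourier transforms of measures, "a general theory is currently unavailable". Cameron [Ca] proved that $\Phi$ is not given by a measure on real paths. Feldbrugge and Turok [FT] proposed measures on complex thimbles, and asked for rigorous proofs.

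For magnetic fields, independence of the approximation was known for constant fields [AB, ACM]. For non-constant fields, Albeverio, Cangiotti and Mazzucchi [ACM] construct the individual terms of the perturbation series. They require polygonal approximations, potentials with compactly supported Fourier transform, and small coupling. Cangiotti and Mazzucchi [CM] identified the counterterm for the corresponding Wiener-space stochastic integral.

Time slicing, which fixes one approximation scheme, is known to converge for large classes of smooth potentials [Fu, Ic]. Those proofs compose short-time propagators, a structure that general projections do not have.

### New results

Let $\mathcal N$ denote standard Gaussian measure.

**Theorem 1.** *If $K\subset\mathbb R^n$ is a symmetric convex body and $F$ is bounded and holomorphic on $\mathbb R^n+i\operatorname{int}K$, then*
$$|\Phi_{\mathbb R^n}(F)|\le\frac{\sup|F|}{\mathcal N(K)}.$$

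Let $\mathcal G^s_L$ be the Banach space of smooth $F:\mathcal H\to\mathbb C$ with
$$\|F\|_{s,L}=\sup_{k\ge0,\ \gamma,\ h_j}\frac{|D^kF(\gamma)(h_1,\dots,h_k)|}{L^k\,k!^s\,\|h_1\|\cdots\|h_k\|}<\infty .$$

**Theorem 2.** *(a) If $1\le s<3/2$, every $F\in\mathcal G^s_L$ is Fresnel integrable, and $\Phi_{P_n\mathcal H}\to\Phi$ in the norm of $(\mathcal G^s_L)^*$.*

*(b) For large $L$, some $F\in\mathcal G^{3/2}_L$ has unbounded polygonal approximations.*

Let $W$ be Brownian motion in $\mathbb R^d$, and put
$$\mathsf p(\delta)=\mathbb P(\|W\|<\delta),\qquad \Omega_\delta=\{z\in\mathcal H_{\mathbb C}:\|\operatorname{Im}z\|<\delta\}.$$

**Theorem 3.** *For every $\delta>0$ there is a complex Borel measure $\mu$ on $\Omega_\delta$, carried by polygonal paths, such that $\Phi(F)=\int F\,d\mu$ for all bounded holomorphic $F$ on $\Omega_\delta$. Its total variation is at most $2/\mathsf p(\delta)\le Ce^{Ct/\delta^2}$. Every representing measure on $\Omega_\delta$ has total variation at least $\frac12e^{t/(80\delta^2)}$.*

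Now let $H=\frac12(-i\nabla-a)^2+V$, with $a$ and $V$ real. For $x\in\mathbb R^d$ and $q=x+\gamma$, put
$$S(\gamma)=\int_0^t\Big(\tfrac12|\dot\gamma|^2-a(q)\cdot\dot\gamma-V(q)\Big)d\tau .$$
Write $\nabla a=(\partial_ja_i)_{ij}$ and $A:B=\sum A_{ij}B_{ij}$. Let $\omega_n=\sum_k\dot e_k\otimes e_k$, where $(e_k)$ is an orthonormal basis of $P_n\mathcal H$. Let $\nu_n$ be real integrable matrix functions with $\nu_n\,d\tau\to\frac12I\,d\tau$ weakly as measures. The canonical choice is $\nu_n=\frac12I$. Define
$$R_n(\gamma)=\int_0^t\nabla a(q):(\omega_n-\nu_n)\,d\tau,$$
$$I_n(x)=(2\pi i)^{-\frac12\operatorname{rank}P_n}\int^o_{P_n\mathcal H}e^{iS(\gamma)-R_n(\gamma)}\,\psi_0(q(t))\,d\gamma .$$
Let $G^s$ be the class of functions on $\mathbb R^d$ with $\sup|\partial^\alpha f|\le C^{|\alpha|+1}\alpha!^s$, and let $\langle x\rangle=(1+x\cdot x)^{1/2}$.

**Theorem 4.** *Let $1\le s<3/2$ and $\nabla a,\nabla^2V\in G^s$. Assume either that $e^{b\langle x\rangle}\psi_0\in G^s$ for some $b>0$, or that $a,\nabla V$ are bounded and $\psi_0\in G^s\cap L^2$. Then for every $t>0$, every sequence $P_n\to I$ and every bounded set of points $x$, the integrals $I_n(x)$ exist for large $n$, and*
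$$I_n(x)\longrightarrow(e^{-itH}\psi_0)(x)\quad\text{uniformly}.$$

There is no smallness assumption and no exceptional time. The theorem covers the potentials of [ACM] at every coupling, compactly supported Gevrey potentials, and Gevrey perturbations of constant fields and harmonic oscillators. The counterterm simplifies in three cases.

* For polygonal projections, $\omega_n=\frac{\tau-t_j}{t_{j+1}-t_j}I$ on $(t_j,t_{j+1})$. We may take $\nu_n=\omega_n$, so that $R_n=0$.
* If $\operatorname{div}a=0$ and $P_n$ acts identically on each coordinate, the canonical $R_n$ vanishes.
* The symmetric part of $\omega_n$ has primitive $\frac12\sum e_k\otimes e_k\to\frac\tau2I$. If it is bounded in $L^1$, we may take it as $\nu_n$. For $d=3$ this gives the gauge-invariant term $R_n=\frac12\sum_k\int \operatorname{curl}a(q)\cdot(e_k\times\dot e_k)\,d\tau$. For constant fields this is the constant $r_n$ of [ACM], entering as the real weight $e^{-r_n}$.

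Theorems 3 and 4 give a real-time Feynman–Kac formula with a measure that does not depend on the potential. If $a=0$, and $V$ and $\psi_0\in L^2$ extend to bounded holomorphic functions on $\{|\operatorname{Im}z|<\delta\}$, then
$$(e^{-itH}\psi_0)(x)=\int e^{-i\int_0^tV(x+z(\tau))d\tau}\,\psi_0(x+z(t))\,d\mu(z).$$

**Theorem 5.** *(a) Let $d=1$, $a=0$, $V(x)=x^4$, and let $\psi_0$ be bounded and continuous. At every $x$, the Elworthy–Truman integral either fails to exist or equals $0$.*

*(b) Let $d=2$, $a=(0,\cos x_1)$, $V=0$, $\nu_n=\frac12I$ and $s>2$. There are $\psi_0\in G^s\cap L^2$ and increasing $P_n\to I$ for which $I_n(0)$ is unbounded.*

We do not know whether Theorem 4 holds for $3/2\le s\le2$.

The main idea is to integrate over the graph of the nearest-point projection onto $K$, and to bound the mass of this contour by the functional Blaschke–Santaló inequality. Graphs of gradients of convex functions appear as contours in Berndtsson's proof of the Bourgain–Milman theorem [Be]. A related use of the Santaló inequality appears in [AHY]. The substitution in Section 5 is a Galerkin version of the Girsanov–Ramer transformation [Ra], known in physics as a Nicolai map; see [ST] for such formulas for Feynman pseudomeasures.

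## 2. Preliminaries

Let $E_k$ be the space of polygonal paths with $2^k$ equal time steps. For finite-dimensional $E\subset\mathcal H$, let $W_E$ be the component of $W$ in $E$. It is standard Gaussian in $E$ and independent of $W-W_E$. Anderson's inequality and the Brownian small-ball estimate [LS] give
$$\mathbb P(\|W_E\|<\delta)\ge\mathsf p(\delta)\ge ce^{-Ct/\delta^2}.\tag{1}$$
By Jensen's inequality,
$$\sup_{Q\perp E_k}\mathbb E\|W_Q\|\le\mathbb E\|W-W_{E_k}\|\to0,\tag{2}$$
where $Q$ ranges over finite-dimensional subspaces. Put $\sigma(E)=\sup\{\|h\|:h\perp E,\ |h|=1\}$. Since $\mathcal H$ embeds compactly in the continuous paths, $\sigma(P_n\mathcal H)\to0$. Note also that $P_n\mathcal H\ominus P_nE$ is orthogonal to $E$.

**Lemma 6.** *Let $S$ be real and smooth, $A$ smooth, and $\rho\ge0$ on $\mathbb R^n$. Suppose that*
$$|\partial^\alpha S|\le C_\alpha\langle x\rangle\ \ (|\alpha|\ge1),\qquad|\partial^\alpha A|\le C_\alpha e^{-\rho},\qquad|\nabla S|+\rho\ge c|x|-C.$$
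*Then $\int^oe^{iS}A$ exists. It equals $\lim\int e^{iS}A\chi_k$ for any Schwartz functions $\chi_k$ that are bounded in $C_b^\infty$ and tend to $1$ pointwise. It is continuous under pointwise convergence of $S$ and $A$ with uniform constants.*

*Proof.* The operator $\mathcal L=(1+|\nabla S|^2)^{-1}(1-i\nabla S\cdot\nabla)$ fixes $e^{iS}$. Since $\langle x\rangle\le C\langle\nabla S\rangle(1+\rho)$, the derivatives of order $j$ of its coefficients are $O((1+\rho)^{j+1}/\langle x\rangle)$. Hence $({}^t\mathcal L)^{n+1}(A\chi_k)=O(\langle x\rangle^{-n-1})$ uniformly in $k$. Pointwise convergence with locally bounded derivatives implies convergence of all derivatives. Integrate by parts and apply dominated convergence. ∎

In particular, for $F\in C_b^\infty(E)$, $\Phi_E(F)$ is a finite sum $\sum\int k_\alpha\partial^\alpha F$ with $k_\alpha\in L^1$. It is the limit as $\varepsilon\downarrow0$ of
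$$\Phi^\varepsilon_E(F)=(2\pi i)^{-n/2}\int_Ee^{(i/2-\varepsilon)|x|^2}F(x)\,dx.$$
It therefore commutes with differentiation in parameters and obeys Fubini's theorem on orthogonal sums.

**Lemma 7.** *Let $K\subset E$ be a convex body. Let $Y:[r_0,r_1]\times E\to K$ be locally Lipschitz with polynomially bounded derivatives, and put $Z=x+iY$, $M=I+iD_xY$. If $f$ is $C^1$ on $E+iK$, and $f$ and $\nabla f$ decrease rapidly, then*
$$\Big[\int f(Z)\det M\,dx\Big]_{r_0}^{r_1}=-2i\iint\big\langle\bar\partial f(Z),\operatorname{adj}(M)\,\partial_rY\big\rangle\,dx\,dr .$$

*Proof.* Suppose first that $Y$ is smooth, and put $\xi=\operatorname{adj}(M)\partial_rZ$. Piola's identity gives $\partial_r\det M=\operatorname{div}\xi$. We also have $M\xi=\det M\,\partial_rZ$, $\bar M=2I-M$ and $\partial_r\bar Z=-\partial_rZ$. Therefore
$$\partial_r\big(f(Z)\det M\big)-\operatorname{div}\big(f(Z)\xi\big)=-2\langle\bar\partial f(Z),\xi\rangle .$$
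Integrate this identity. In general, extend $Y$ to be constant in $r$ outside $[r_0,r_1]$, mollify, and pass to the limit on a slightly larger interval. ∎

## 3. The contour

Let $K\subset E=\mathbb R^n$ be a symmetric convex body, and let $\Pi=\Pi_K$ be the nearest-point projection onto it. Write
$$y=\Pi x,\qquad v=x-y,\qquad h_K(v)=\max_{u\in K}\langle u,v\rangle .$$
Then $\langle y,v\rangle=h_K(v)$ and $|y|\le|x|$. The map $\Pi$ is the $1$-Lipschitz gradient of a convex function, so $D\Pi$ is almost everywhere symmetric, with eigenvalues $\lambda_j\in[0,1]$.

For $\varepsilon\ge0$, let $\mu^\varepsilon_K$ be the image under $x\mapsto z=x+i\Pi x$ of
$$(2\pi i)^{-n/2}e^{(i/2-\varepsilon)\langle z,z\rangle}\det(I+iD\Pi)\,dx .$$
On the contour $|e^{-\varepsilon\langle z,z\rangle}|\le1$, so the modulus of this density is at most
$$\pi^{-n/2}e^{-|y|^2-\langle y,v\rangle}\prod_j\sqrt{(1+\lambda_j^2)/2}.\tag{3}$$

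**Proposition 8.**

*(a) The total variation of $\mu_K^\varepsilon$ is at most $1/\mathcal N(K)$.*

*(b) $\int e^{\langle y,v\rangle/2}\,d|\mu^\varepsilon_K|\le1/\mathcal N(K/3)$.*

*(c) If $F\in C_b^1(E+2iK)$, then $\big|\int F\,d\mu^\varepsilon_{2K}-\int F\,d\mu^\varepsilon_K\big|\le2\sup|\bar\partial F|/\mathcal N(K/3)$.*

*Proof.* We use Ball's functional Blaschke–Santaló inequality (see [FM]): if $f,g\ge0$ are even and $f(x)g(u)\le e^{-2\langle x,u\rangle}$ for all $x,u$, then $\int f\int g\le\pi^n$. Define
$$f_K(x)=\pi^{-n/2}\exp\Big(-\max_{u\in K}\big(2\langle x,u\rangle-|u|^2\big)\Big).$$
Taking $f=\pi^{n/2}f_K$ and $g=e^{-|u|^2}1_K$ gives
$$\int f_K\le1/\mathcal N(\sqrt2K).\tag{4}$$
For $u\in\theta K$ we have $2\langle x,u\rangle-|u|^2=|y|^2-|y-u|^2+2\langle v,u\rangle\le|y|^2+2\theta\langle y,v\rangle$. Thus
$$\pi^{-n/2}e^{-|y|^2-2\theta\langle y,v\rangle}\le f_{\theta K}(x).\tag{5}$$
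The product in (3) is at most $1$, so (4) and (5) with $\theta=1/4$ prove (b).

For (a), substitute $x'=y+v/\sqrt2$. This map is bi-Lipschitz, with $\Pi x'=y$ and $v'=v/\sqrt2$. Its Jacobian $\prod_j(\lambda_j+(1-\lambda_j)/\sqrt2)$ dominates the product in (3), by convexity of $\sqrt{1+\lambda^2}$. Hence the total variation is at most
$$\pi^{-n/2}\int e^{-|y|^2-\sqrt2\langle y,v'\rangle}dx'\le\int f_{K/\sqrt2}\le1/\mathcal N(K).$$

For (c) we may assume $\varepsilon>0$. For $1\le r\le2$, put $y_r=\Pi_{rK}x=r\Pi(x/r)$, $v_r=x-y_r$ and $h_r=h_K(v_r)$. Then
$$|y_{r'}-y_r|^2=\langle y_{r'}-y_r,v_r-v_{r'}\rangle\le(r'-r)(h_r-h_{r'}),$$
so $|\partial_ry_r|^2\le-\partial_rh_r$. Apply Lemma 7 with $Y=y_r$ and $f=(2\pi i)^{-n/2}e^{(i/2-\varepsilon)\langle z,z\rangle}F$. The matrix $M$ is normal with eigenvalues of modulus at most $\sqrt2$, so $\operatorname{adj}M$ has norm at most $2^{n/2}$. By (5) and $f_{rK/4}\le f_{K/4}$, the difference in (c) is at most
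$$2\sup|\bar\partial F|\int f_{K/4}(x)\int_1^2e^{-h_r/2}\sqrt{-\partial_rh_r}\,dr\,dx .$$
The inner integral is at most $1$ by Cauchy–Schwarz. Now use (4). ∎

**Proof of Theorem 1.** Let $0<\theta<1$. Lemma 7 with $Y=r\Pi_{\theta K}x$, $0\le r\le1$, gives $\Phi_E^\varepsilon(F)=\int F\,d\mu^\varepsilon_{\theta K}$. Apply Proposition 8(a), then let $\varepsilon\to0$ and $\theta\to1$. ∎

## 4. Fresnel integrability and the Feynman measure

### Proof of Theorem 2(a)

We may assume $1<s<3/2$ and $\|F\|_{s,L}\le1$.

*Step 1: a bound independent of dimension.* Let $E\subset\mathcal H$ be finite-dimensional and $K=\{y\in E:\|y\|\le1\}$. Put $r_j=2^{-j}$ and $N_j=\lfloor(2eLr_j)^{-1/(s-1)}\rfloor$, and define the almost analytic extensions
$$F_j(x+iy)=\sum_{k\le N_j}\frac{i^k}{k!}D^kF(x)(y,\dots,y).$$
For $\|y\|\le2r_j$ the $k$-th term is at most $(2Lr_jk^{s-1})^k\le e^{-k}$. The sum for $\bar\partial F_j$ telescopes:
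$$2\langle\bar\partial F_j,h\rangle=\frac{i^{N_j}}{N_j!}D^{N_j+1}F(x)(y,\dots,y,h).$$
So $|\bar\partial F_j|\le C(N_j+1)^se^{-N_j}$ for $\|y\|\le2r_j$.

Set $\Psi_j^\varepsilon=\int F_j\,d\mu^\varepsilon_{r_jK}$. Then
$$\Psi^\varepsilon_j-\Psi^\varepsilon_{j+1}=\int(F_j-F_{j+1})\,d\mu^\varepsilon_{r_jK}+\int F_{j+1}\,d\big(\mu^\varepsilon_{2r_{j+1}K}-\mu^\varepsilon_{r_{j+1}K}\big).$$
By Proposition 8 and (1), its modulus is at most $C\exp(-N_j/2+Cr_j^{-2})$. This is summable because $1/(s-1)>2$.

Fix $E$ and $\varepsilon>0$. The matrix $D\Pi_{rK}$ is nonnegative, and by the divergence theorem the integral of its trace over a fixed ball is $O(r)$. Hence $D\Pi_{rK}\to0$ in $L^1_{\rm loc}$ as $r\to0$. Also $F_j(x+i\Pi_{r_jK}x)\to F(x)$ boundedly. Dominated convergence gives $\Psi_j^\varepsilon\to\Phi_E^\varepsilon(F)$. Summing the differences and letting $\varepsilon\to0$, we obtain
$$|\Phi_E(F)-\Psi_j^0|\le\eta_j,\qquad|\Phi_E(F)|\le C,\tag{6}$$
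where $\eta_j\to0$, and $\eta_j$ and $C$ are independent of $E$ and $F$.

*Step 2: high modes.* Apply (6) on a space $Q$ for which $m=\mathbb E\|W_Q\|\le r_j/2$. Over $x\in r_jK$ we have $z=(1+i)x$, and the density of $\mu^0_{r_jK}$ is the Gaussian $\pi^{-n/2}e^{-|x|^2}$. By Markov's inequality this part has mass at least $1-m/r_j$. By Proposition 8(a) the total variation is at most $(1-m/r_j)^{-1}$. So the remaining part has variation at most $3m/r_j$.

Since $|F_j((1+i)x)-F(0)|\le C_j\|x\|$ on $r_jK$, we obtain
$$|\Phi_Q(F)-F(0)|\le\eta_j+C_j'\,\mathbb E\|W_Q\|.\tag{7}$$
Put $F^Q(x)=\Phi_Q(F(x+\cdot))$. The function $D^lF(x+\cdot)(h_1,\dots,h_l)$ has $(s,4L)$-norm at most $(4L)^ll!^s\prod\|h_i\|$. Apply (7) to it, with $4L$ in place of $L$. This shows that $\|F^Q-F\|_{s,4L}\to0$ as $\mathbb E\|W_Q\|\to0$, uniformly in $F$.

By Fubini, $\Phi_{E\oplus Q}(F)=\Phi_E(F^Q)$. Hence (2) and (6) give numbers $\epsilon_k\to0$ such that, in $(\mathcal G^s_L)^*$,
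$$\|\Phi_{E\oplus Q}-\Phi_E\|\le\epsilon_k\quad\text{whenever }Q\perp E\text{ and }Q\perp E_k.\tag{8}$$

*Step 3: convergence.* By (8), $\Phi_{E_k}$ converges in norm to a functional $\Phi$. For any sequence $P_n\to I$, (8) also gives $\|\Phi_{P_n\mathcal H}-\Phi_{P_nE_k}\|\le\epsilon_k$. For fixed $k$ and large $n$ there are isometries $E_k\to P_nE_k$ tending to the inclusion. The formula $\sum\int k_\alpha\partial^\alpha F$ then shows that $\Phi_{P_nE_k}\to\Phi_{E_k}$ in norm. Thus $\limsup_n\|\Phi_{P_n\mathcal H}-\Phi\|\le2\epsilon_k$ for every $k$. ∎

Norm convergence and Lemma 6 give a dominated convergence theorem.

**Corollary 9.** *Let $s<3/2$. If $F_n$ and $F$ lie in a bounded subset of $\mathcal G^s_L$ and $F_n\to F$ pointwise, then $\Phi(F_n)\to\Phi(F)$ and $\Phi_{P_n\mathcal H}(F_n)\to\Phi(F)$.*

We will also use Cauchy's inequality: for $F$ holomorphic on $\Omega_\delta$ and $\gamma\in\mathcal H$,
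$$|D^kF(\gamma)(h_1,\dots,h_k)|\le(k/\delta)^k\sup_{\Omega_\delta}|F|\prod\|h_j\|.\tag{9}$$
In particular $H^\infty(\Omega_\delta)$ embeds continuously in $\mathcal G^1_{e/\delta}$.

### Proof of Theorem 2(b)

The functionals $\ell_j(\gamma)=\sqrt{N/t}\,\big(\gamma_1(jt/N)-\gamma_1((j-1)t/N)\big)$, $1\le j\le N$, are orthonormal. Put
$$\Theta_N=\exp\Big(-\tfrac12\big(\tfrac14+i\big)\sum_j\ell_j^2\Big).$$
Gaussian integration gives $|\Phi_E(\Theta_N)|=2^N$ whenever $E$ contains the polygons with $N$ equal steps. Since $-\frac18(u^2-w^2)+uw\le\frac{17}8w^2$ for real $u,w$,
$$\sup_{\Omega_\delta}|\Theta_N|\le e^{9N^2\delta^2/t}.\tag{10}$$
Take $\delta=\sqrt{kt}/N$ in (9). The $k$-th derivative is then bounded by $(e^9N\sqrt{k/t})^k$. Using $N^k\le2^kk!\,e^{N/2}$ and $k^k\le e^kk!$, we get $\|\Theta_N\|_{3/2,L}\le e^{N/2}$ for $L\ge2e^{10}/\sqrt t$.

Since $2>e^{1/2}$, the functionals $\Phi_{E_k}$ are not uniformly bounded on $\mathcal G_L^{3/2}$. The Banach–Steinhaus theorem finishes the proof. ∎

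### Proof of Theorem 3

By Theorem 2(a) we can choose $k_1<k_2<\cdots$ so that the functionals $\Lambda_j=\Phi_{E_{k_j}}-\Phi_{E_{k_{j-1}}}$, $j\ge2$, have norms on $H^\infty(\Omega_\delta)$ with sum at most $1/2$. By Theorem 1 and (1), $\Lambda_1=\Phi_{E_{k_1}}$ has norm at most $1/\mathsf p(\delta)$.

Let $O_j=\Omega_\delta\cap(E_{k_j})_{\mathbb C}$. Polygonal interpolation is a linear retraction of $\Omega_\delta$ onto $O_j$, so $\Lambda_j$ has the same norm on $H^\infty(O_j)$. This space is weak-* closed in $L^\infty(O_j)$. By Lemma 6, $\Lambda_j$ is continuous under bounded pointwise convergence, so it is weak-* continuous by the Krein–Šmulian theorem. It is therefore given by a density in $L^1(O_j)$ of norm at most $\|\Lambda_j\|+2^{-j-1}$. The sum of these measures is the required $\mu$.

Any representing measure has total variation at least $2^Ne^{-9N^2\delta^2/t}$, by (10). Take $N=\lfloor t/(30\delta^2)\rfloor$. ∎

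## 5. Proof of Theorem 4

Write $\psi_0=e^{-b\langle\cdot\rangle}g$, with $b=0$ under the second hypothesis. For $0<\delta\le\frac12$, let $\Sigma_\delta=\{z\in\mathbb C^d:|\operatorname{Im}z|<\delta\}$. Let $\mathcal A(M,\delta)$ be the convex set of triples $\mathfrak d=(a,V,g)$ that are holomorphic on $\Sigma_\delta$, have $a,V$ real on $\mathbb R^d$, and satisfy
$$|a(0)|,\ |V(0)|,\ |\nabla V(0)|,\ |\nabla a|,\ |\nabla^2a|,\ |\nabla^2V|,\ |g|,\ |\nabla g|\le M;\qquad|a|,\ |\nabla V|\le M\ \text{ if }b=0.\tag{11}$$

Fix a bounded set of points $x$. In §§5.1–5.3 the constants $c,C,n_0$ may depend on this set and on $d,t,b,M,(P_n),(\nu_n)$, but not on $n$ or $\delta$. We assume $n\ge n_0$. Put
$$G(\gamma)(\tau)=\int_0^\tau a(x+\gamma),\qquad (J_mh)(\tau)=\int_0^\tau mh,$$
where $m$ is a matrix function with $|m|\le M$. Then $DG(\gamma)=J_{\nabla a(q)}$ and $\operatorname{Tr}(P_nJ_m)=\int m:\omega_n$.

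### 5.1 The finite-dimensional integrals exist

This step uses (11) only on $\mathbb R^d$. For real $m$ and $\gamma\in P_n\mathcal H$, define $\xi=\xi(\gamma,m)\in\mathcal H$ by
$$\langle\xi,h\rangle=\langle\gamma-G(\gamma),h\rangle-\langle\gamma,J_mh\rangle-\int\nabla V(q)\cdot h .$$
We claim that
$$|\gamma|\le C\big(1+|P_n\xi|+b|q(t)|\big).\tag{12}$$
Integration by parts gives
$$\langle\gamma-\xi,h\rangle=a(q(t))\cdot h(t)+\int\big[(m^T-\nabla a(q))\dot\gamma+\nabla V(q)\big]\cdot h .$$
The right side is at most $C(1+|\gamma|)\|h\|$ in modulus, so $|(I-P_n)\xi|\le C\sigma(P_n\mathcal H)(1+|\gamma|)$. The identity also says that
$$\dot\gamma(\tau)=\dot\xi(\tau)+a(q(t))+\int_\tau^t\big[(m^T-\nabla a(q))\dot\gamma+\nabla V(q)\big].$$
Since $|\nabla V(q(\tau))|\le|\nabla V(q(t))|+M\int_\tau^t|\dot\gamma|$, Gronwall's lemma yields
$$|\gamma|\le C\big(|\xi|+|a(q(t))|+|\nabla V(q(t))|\big)\le C\big(1+|\xi|+b|q(t)|\big).$$
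For large $n$ the contribution of $(I-P_n)\xi$ can be absorbed into the left side, which proves (12).

For $m=\nabla a(q)$ we have $\xi=\nabla S(\gamma)$. So Lemma 6, with $\rho=b|q(t)|$, shows that $I_n=I_n(\mathfrak d)$ exists. This applies both to the data of Theorem 4 and to data in $\mathcal A(M,\delta)$.

### 5.2 The counterterm is a Jacobian

Let $\mathfrak d\in\mathcal A(M,\delta)$. We also allow $n=\infty$, with $P_\infty=I$.

In the supremum norm, the Volterra operator $I-J_m$ has an inverse of norm at most $e^{Mt}$, and $(I-P_n)J_m$ has norm at most $M\sqrt t\,\sigma(P_n\mathcal H)$. So $(I-P_nJ_m)^{-1}$ has norm at most $\Lambda=2e^{Mt}$ for all complex $m$ with $|m|\le M$. It is also uniformly bounded on $\mathcal H_{\mathbb C}$, since it equals $I+P_nJ_m(I-P_nJ_m)^{-1}$.

On $\Omega_\delta$ define
$$T_n\gamma=\gamma-P_nG(\gamma).$$
Averaging $\nabla a$ along segments gives $T_n\gamma-T_n\gamma'=(I-P_nJ_m)(\gamma-\gamma')$ for some such $m$. Hence $T_n$ is bi-Lipschitz in both norms, and its derivative is invertible. Taking $\gamma'=\bar\gamma$ gives $\|\operatorname{Im}\gamma\|\le\Lambda\|\operatorname{Im}T_n\gamma\|$.

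Let $\delta'=\delta/(2\Lambda)$. It follows that $T_n(\Omega_\delta)\cap\Omega_{\delta'}$ is nonempty, open and closed in $\Omega_{\delta'}$. So $\Gamma_n=T_n^{-1}$ is defined and holomorphic on all of $\Omega_{\delta'}$. It restricts to a diffeomorphism of the real space $P_n\mathcal H$.

For $w\in\Omega_{\delta'}$, put $\gamma=\Gamma_nw$, $q=x+\gamma$, $B=P_nJ_{\nabla a(q)}$, and
$$U_n(w)=\tfrac12\langle P_nG(\gamma),P_nG(\gamma)\rangle+\int V(q),\qquad D_n(w)=\int_0^1\theta\operatorname{Tr}\big[B^2(I-\theta B)^{-1}\big]d\theta .$$
The Hilbert–Schmidt norm of $J_m$ is at most $C\sup|m|$. So $D_n$ is uniformly bounded, and uniformly Lipschitz as a function of $m=\nabla a(q)$. Implicit differentiation bounds $D\Gamma_n$ and $D^2\Gamma_n$ in the supremum norm, and therefore
$$|DU_n(w)h|\le C(1+\|w\|)\|h\|,\qquad|D^2U_n(w)(h,h')|\le C(1+\|w\|)\|h\|\|h'\|.\tag{13}$$

For finite $n$ and $\gamma\in P_n\mathcal H$, completing the square gives $S(\gamma)=\frac12|w|^2-U_n(w)$. Differentiating $\log\det(I-\theta B)$ in $\theta$ gives $\det(I-B)=\exp(-\operatorname{Tr}B-D_n)$. The trace, which need not converge as $n\to\infty$, cancels against $R_n$. The cutoffs $e^{-\varepsilon|T_n\gamma|^2}$ are admissible in Lemma 6, so
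$$I_n(\mathfrak d)=\lim_{\varepsilon\downarrow0}\Phi^\varepsilon_{P_n\mathcal H}(F_n),\qquad F_n=\exp\Big(-iU_n+D_n+\int\nabla a(q):\nu_n\Big)\psi_0(q(t)).\tag{14}$$

### 5.3 A uniform estimate

The function $F_n$ may grow exponentially in the tube. We handle this by deforming finitely many modes along the gradient of the phase.

**Proposition 10.** *Let $A$ be holomorphic on $\Omega_{\delta'}$, with $|A(w)|\le(1+\|w\|)^4e^{-b|\operatorname{Re}q(t)|}$. Then*
$$|\Phi^\varepsilon_{P_n\mathcal H}(e^{-iU_n}A)|\le e^{C/\delta^2}\qquad(0<\varepsilon\le\varepsilon_n),$$
*where $\varepsilon_n$ depends only on $P_n$.*

*Proof.* Let $E$ be a finite-dimensional space with $\sigma=\sigma(E)$ small. Until $E$ is fixed, the constants do not depend on it. Decompose real $w\in P_n\mathcal H$ as $w=u+\eta$, with $u\in E'=P_nE$ and $\eta\in Q=P_n\mathcal H\ominus E'$. On $Q$ we have $\|h\|\le\sigma|h|$. Let
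$$\zeta(w)=u-P_{E'}\nabla U_n(w).$$

*Step 1: coercivity.* Put $\gamma=\Gamma_nw$, $m=\nabla a(q)$ and $\gamma_0=\gamma-\eta=u+P_nG(\gamma)$. For $h\in P_n\mathcal H$, let $h'=(I-P_nJ_m)h$, so that $D\Gamma_n(w)h'=h$. Then
$$\begin{aligned}\langle u,h'\rangle-DU_n(w)h'&=\langle\gamma_0-G(\gamma),h\rangle-\langle\gamma_0,J_mh\rangle-\int\nabla V(q)\cdot h\\&=\langle\xi(\gamma_0,m),h\rangle+O(\|\eta\|\,|h|).\end{aligned}$$
The left side equals $\langle\zeta,h'\rangle-DU_n(w)P_Qh'$. By (13), its modulus is at most $C(|\zeta|+\sigma(1+\|w\|))|h|$. Apply (12) to $\gamma_0$, and use $|u|\le C(1+|\gamma_0|+\|\eta\|)$. For small $\sigma$ we obtain
$$|\zeta(w)|+b|q(t)|\ge c|u|-C(1+\|\eta\|).\tag{15}$$

*Step 2: the contour.* For a small constant $\kappa$, put
$$\alpha=\kappa\delta,\qquad\beta=\kappa\alpha,\qquad K=\{h\in Q:\|h\|\le\beta\},$$
$$Y=\alpha\zeta/\sqrt{1+|\zeta|^2},\qquad y=\Pi_K\eta,\qquad v=\eta-y.$$
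Then $\|Y+y\|\le\delta'/2$. By Lemma 7 we may integrate over $z=w+i(Y+y)$. Since $y$ does not depend on $u$, the Jacobian is $\det(I+iD_uY)\det(I+iD\Pi_K)$. For $\varepsilon\le\varepsilon_n$ we have $|e^{-\varepsilon\langle z,z\rangle}|\le2$. So it suffices to bound
$$\iint e^{X}(1+\|z\|)^4\,|\det(I+iD_uY)|\,du\,d|\mu^0_K|,\tag{16}$$
where $X=-\langle u,Y\rangle+\operatorname{Im}U_n(z)-b|\operatorname{Re}(x+\Gamma_nz)(t)|$.

Taylor's formula at $w$, (13) and the Lipschitz bound on $\Gamma_n$ give
$$X\le-\langle\zeta,Y\rangle-b|q(t)|+C+C(1+\|w\|)(\beta+\alpha^2).$$
Here $\langle\zeta,Y\rangle\ge\alpha(|\zeta|-1)$ and $\beta+\alpha^2\le2\kappa\alpha$. By (15) we can fix $\kappa$, independently of $E$, so that
$$X\le C-\tfrac c2\alpha|u|+C_1\alpha\|\eta\|.$$

The body $K$ contains the Hilbert ball of radius $\beta/\sigma$ in $Q$. Hence $\langle y,v\rangle\ge\beta|v|/\sigma\ge\beta\|v\|/\sigma^2$, and
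$$\alpha\|\eta\|\le1+\kappa^{-1}\sigma^2\langle y,v\rangle .$$
Now fix $E$ so that also $(C_1+1)\sigma^2\le\kappa/2$. By (13), $|\det(I+iD_uY)|\le C(1+\|w\|)^{\dim E}$. So the polynomial factors in (16) are at most $C\alpha^{-C}\exp(c\alpha|u|/4+\alpha\|\eta\|)$. By Proposition 8(b) and (1), the integral (16) is at most
$$C\alpha^{-C}\int_{E'}e^{-c\alpha|u|/4}du\int e^{\langle y,v\rangle/2}d|\mu_K^0|\le\frac{C\alpha^{-C}}{\mathsf p(\beta/3)}\le e^{C/\delta^2}.\qquad∎$$

For $\mathfrak d_0,\mathfrak d_1\in\mathcal A(M,\delta)$, define their distance by
$$\Delta=\sup_{\Sigma_\delta}\frac{|a_1-a_0|+|\nabla a_1-\nabla a_0|+|V_1-V_0|+|g_1-g_0|}{(1+|z|)^3}.$$
Along the segment $\mathfrak d_\theta$ between them, $\partial_\theta\Gamma_nw=(I-B)^{-1}P_n(G_1-G_0)(\gamma)$. This has supremum norm at most $C\Delta(1+\|w\|)^3$.

Differentiate $F_n$ in $\theta$, using (11), the Lipschitz bound on $D_n$, the boundedness of $(\nu_n)$ in $L^1$, and $\operatorname{Re}\langle z\rangle\ge|\operatorname{Re}z|$. The result is $\partial_\theta F_n=C\Delta\,e^{-iU_n}A$, with $A$ as in Proposition 10. Integrating in $\theta$ and letting $\varepsilon\to0$ gives
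$$\sup_{n\ge n_0}|I_n(\mathfrak d_1)-I_n(\mathfrak d_0)|\le e^{C/\delta^2}\Delta.\tag{17}$$

### 5.4 Bounded analytic data

Suppose that $\mathfrak d\in\mathcal A(M,\delta)$, that $a$ and $V$ are bounded on $\Sigma_\delta$, and that $\psi_0\in L^2$. Then the functions $F_n$ are uniformly bounded on $\Omega_{\delta'}$.

For fixed $w\in\mathcal H$ we have $\|\Gamma_nw-\Gamma_\infty w\|\le\Lambda\|(I-P_n)G(\Gamma_\infty w)\|\to0$. Thus $B$ converges in Hilbert–Schmidt norm to a Volterra operator $J_m$. The operator $J_m^2(I-\theta J_m)^{-1}$ is trace class and quasinilpotent, so $D_n(w)\to0$ by Lidskii's theorem. Therefore $F_n$ converges pointwise to
$$F_x(w)=e^{\int_0^t\varphi(q)}\psi_0(q(t)),\qquad\varphi=\tfrac12\operatorname{div}a-\tfrac i2a\cdot a-iV,$$
where $q$ solves $q(\tau)=x+w(\tau)+\int_0^\tau a(q)$. The same argument works with starting points $x_n\to x$. By (9), (14) and Corollary 9, $I_n(x)\to\Phi(F_x)$ locally uniformly.

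To identify the limit, extend $F_x$ to continuous paths by the same formula. For $\lambda=\lambda_1+i\lambda_2$ with $\lambda_1,\lambda_2\ge0$, put
$$u_\lambda(x)=\Phi\Big(w\mapsto\mathbb E\,F_x\big(\sqrt{\lambda_2}\,w+\sqrt{\lambda_1}\,W\big)\Big).$$
By Corollary 9 this is continuous in $(\lambda,x)$. It is also the locally bounded limit of the same expression with $\Phi_{E_k}$ and $W_{E_k}$ in place of $\Phi$ and $W$. By convolution of Gaussians, for $\lambda_1>0$ that expression equals
$$(2\pi\lambda)^{-\frac12\dim E_k}\int_{E_k}e^{-|w|^2/(2\lambda)}F_x(w)\,dw .$$
So $u_\lambda(x)$ is holomorphic in the open quadrant.

Let $L_\lambda=\frac\lambda2\sum\partial_j^2+a\cdot\nabla+\varphi$, with domain $H^2(\mathbb R^d)$. Its lower-order part is skew-symmetric and has relative bound $0$. Hence $L_\lambda$ is m-dissipative for $\operatorname{Re}\lambda\ge0$, $\lambda\ne0$. By the Trotter–Kato theorem, $e^{tL_\lambda}\psi_0$ is continuous in $\lambda$ there. It is holomorphic for $\operatorname{Re}\lambda>0$, being the bounded limit of $(1-tL_\lambda/k)^{-k}\psi_0$.

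For real $\lambda>0$, the Feynman–Kac formula for $dq=\sqrt\lambda\,dW+a(q)\,d\tau$ gives $u_\lambda=e^{tL_\lambda}\psi_0$. Pair both sides with a test function. By Schwarz reflection and the identity theorem, equality extends to the open quadrant, and by continuity to $\lambda=i$. Since $L_i=-iH$, we conclude that $\Phi(F_x)=(e^{-itH}\psi_0)(x)$.

### 5.5 General data

Let $\mathfrak d$ be as in Theorem 4, and assume as we may that $s>1$. Choose a real even Schwartz function $\vartheta$ whose Fourier transform equals $1$ near $0$ and is supported in the unit ball. For $N=1,2,4,\dots$, put $\mathfrak d^N=\mathfrak d*N^d\vartheta(N\cdot)$.

The spectrum of $\mathfrak d^{2N}-\mathfrak d^N$ lies in an annulus $cN\le|\xi|\le2N$. Bernstein's inequality for annuli [BCD, Lemma 2.1] bounds its supremum by $C^{l+1}N^{-l}$ times the supremum of its derivatives of order $l$, with $C$ independent of $l$. Thus the supremum is at most $C^{l+1}N^{-l}l!^s$ for every $l\ge2$. Optimizing in $l$ gives the bound $Ce^{-c_0N^{1/s}}$, with $0<c_0\le1$.

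Put $\delta_N=\frac{c_0}4N^{1/s-1}$. The difference has exponential type $2N$. So it and its first two derivatives are at most $CN^2e^{-c_0N^{1/s}/2}$ on $\Sigma_{\delta_N}$. Summing over smaller dyadic scales shows that $\mathfrak d^N,\mathfrak d^{2N}\in\mathcal A(M,\delta_N)$, with $M$ independent of $N$. By (17),
$$\sup_{n\ge n_0}|I_n(\mathfrak d^{2N})-I_n(\mathfrak d^N)|\le CN^2\exp\big(CN^{2-2/s}-\tfrac{c_0}2N^{1/s}\big).$$
This is summable because $s<3/2$. For fixed $n$, Lemma 6 gives $I_n(\mathfrak d^N)\to I_n(\mathfrak d)$. So this convergence is uniform in $n\ge n_0$ and in $x$.

Next, the data $e^{-\epsilon z\cdot z}\mathfrak d^N$, $0<\epsilon\le1$, lie in $\mathcal A(M',\delta_N)$, with $M'$ depending only on $M$. They satisfy the assumptions of §5.4, and their distance to $\mathfrak d^N$ tends to $0$ with $\epsilon$. Using (17) again, we obtain data $\mathfrak d_j$ covered by §5.4 such that
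$$\sup_x\sup_{n\ge n_0}|I_n(\mathfrak d_j)-I_n(\mathfrak d)|\to0,$$
with $(a_j,V_j)\to(a,V)$ in $C^1_{\rm loc}$ and $\psi_{0,j}\to\psi_0$ in $L^2$. Hence $I_n(\mathfrak d)$ converges uniformly to $\lim_je^{-itH_j}\psi_{0,j}$.

Since $a$ is smooth and $V\ge-C\langle x\rangle^2$, the operator $H$ is essentially self-adjoint on $C_c^\infty$ [IK]. On this core $H_j\to H$, so $e^{-itH_j}\to e^{-itH}$ strongly. The limit is therefore $e^{-itH}\psi_0$. ∎

## 6. Proof of Theorem 5

A *tent* of width $\ell$ and height $A$ is the symmetric triangular path on an interval of length $\ell$, extended by zero. Its squared norm is $4A^2/\ell$. We use the fact that polygonal paths vanishing near $\tau=0$ are dense in $\mathcal H$.

### Part (a)

Suppose that all paths in $E$ vanish on $[0,2\ell]$. Adjoining a tent on $[\ell,2\ell]$ multiplies the finite-dimensional integral by a factor $z(\ell)$. With $A=u/\ell$,
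$$z(\ell)=\frac{2\ell^{-3/2}}{\sqrt{2\pi i}}\int^oe^{i\ell^{-3}\phi(u,\ell)}du,\qquad\phi=2u^2-\int_0^1\big((\ell x+ur)^4-(\ell x)^4\big)dr .$$
At $\ell=0$ the critical points are $0$ and $\pm\sqrt5$, with $\phi''=4$ and $\phi''=-8$ respectively. For small $\ell$ the first critical value is $O(\ell^6)$. Call the other two $\phi_\pm(\ell)$. Stationary phase gives
$$z(\ell)=1-\tfrac i{\sqrt2}\big(e^{i\ell^{-3}\phi_+}+e^{i\ell^{-3}\phi_-}\big)+o(1).$$
The difference $\phi_+-\phi_-$ vanishes if $x=0$, and equals $-2\cdot5^{3/2}x\ell+O(\ell^2)$ otherwise. In both cases $\limsup_{\ell\to0}|z(\ell)-1|=\sqrt2$.

Build an increasing sequence of spaces by adjoining, alternately, the next member of a dense sequence of paths vanishing near $0$, and a tent with $|z(\ell)-1|\ge1$. Then $|I_{n+1}-I_n|\ge|I_n|$ infinitely often. So the only possible limit is $0$. ∎

### Part (b)

Let $P=P^1\oplus P^2$ act on the two coordinates separately, with ranges $E^1,E^2$ consisting of polygonal paths. The counterterm then vanishes. Put $\mathsf G=P^2\int_0^\cdot\cos\gamma_1$. The substitution $\gamma_2=w+\mathsf G$ and Lemma 6 show that $I_P(0)$ is a bounded functional on the Banach space with norm
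$$\|\psi_0\|_{L^2}+\sup_\alpha\|\partial^\alpha\psi_0\|_\infty/\alpha!^s.$$

Test it on $e^{-x_1^2}\int_N^{2N}f(k)e^{ikx_2}dk$ with $|f|\le1$. Such data have norm at most $e^{CN^{1/s}}$. Integrating out $\gamma_2$ and choosing the phase of $f$, we get
$$\|I_P(0)\|\ge e^{-CN^{1/s}}\int_N^{2N}|Z_P(k)|\,dk,\qquad Z_P(k)=\Phi_{E^1}\big(e^{ik\mathsf G(t)-i|\mathsf G|^2/2-\gamma_1(t)^2}\big).\tag{18}$$

Suppose that all paths in $E^1,E^2$ vanish on $[0,\epsilon]$, and that $(\tau-\epsilon)_+\in E^2$. Then $\mathsf G(t)=t-\epsilon-\Xi$, where $\Xi=\int_\epsilon^t(1-\cos\gamma_1)$. The function $\Xi$ has a nondegenerate minimum at $0$. It is bounded away from zero outside any neighbourhood of $0$, since a large polygon has a steep segment.

Take a nonzero $\chi\in C_c^\infty(1,2)$ with $0\le\chi\le1$, and consider $\int\chi(k/N)e^{-ik(t-\epsilon)}Z_P(k)\,dk$. By stationary phase, a neighbourhood of $\gamma_1=0$ contributes $(c+o(1))N^{1-\frac12\dim E^1}$ with $c\neq0$. The rest contributes $O(N^{-\infty})$, as one sees by integrating first in $k$. Thus, for large $N$,
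$$\int_N^{2N}|Z_P|\ge N^{-C}.\tag{19}$$

Now put $\ell=2/\sqrt N$, and choose $\lfloor\epsilon\sqrt N/4\rfloor$ non-overlapping intervals $J\subset[\epsilon/2,\epsilon]$ of length $\ell$. For each $J$, adjoin the tent on $J$ to $E^1$ and the path $\int_0^\cdot1_J$ to $E^2$. Each interval multiplies $Z_P(k)$ by exactly
$$\frac2{\sqrt{2\pi i\ell}}\int^o\exp\Big(\frac i\ell\big(2A^2+k\ell^2\operatorname{sinc}A\big)-\frac{i\ell}2\operatorname{sinc}^2A\Big)dA,\qquad \operatorname{sinc}A=\frac{\sin A}A.$$
Here $k\ell^2\in[4,8]$ and $|\operatorname{sinc}''|\le1/3$, so the phase is uniformly convex. By stationary phase, the modulus of this factor is $(1-k\ell^2/12)^{-1/2}+o(1)$, which is at least $6/5$ for large $N$.

By (18) and (19), the functional for the enlarged space has norm at least $N^{-C}\exp(c\sqrt N-CN^{1/s})$. This tends to infinity because $s>2$. All paths in the enlarged space still vanish near $0$. We can therefore repeat the construction, adjoining at each stage a member of a dense sequence. This gives increasing $P_n\to I$ with $\|I_{P_n}(0)\|$ unbounded, and the Banach–Steinhaus theorem gives $\psi_0$. ∎
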